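\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb{Q}_p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Irreducible de Rham representations with prescribed\\
Weil--Deligne representation and Hodge--Tate weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension and over every finite extension $K$ of $\Qp$,
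which Frobenius-semisimplified Weil--Deligne representations and regular
Hodge--Tate weights belong to an irreducible de Rham representation of $G_K$.
The Newton polygon must lie above the Hodge polygon and meet it exactly at the
endpoints. This suffices except for one family, in dimension four over $\Qp$.
Outside two further families, the Zariski closure of the image can be made to
contain $SL_n$.
\end{abstract}

\section{Introduction}

Fix a finite extension $K$ of $\Qp$ and an integer $n\geq2$. An $n$-dimensional
de Rham representation $V$ of $G_K$ over $\bar{\mathbb Q}_p$ has two basic
invariants: its labeled Hodge--Tate weights $h$, and the Frobenius
semisimplification $\Delta$ of its Weil--Deligne representation. Assume that
$h$ is regular, meaning that the weights at each embedding of $K$ are distinct.
These are the data from which Breuil and Schneider \cite{BS07} build a locally
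algebraic representation of $GL_n(K)$. We determine the pairs $(\Delta,h)$
which come from an \emph{irreducible} $V$. This question is a $p$-adic
counterpart of the Deligne--Simpson problem.

A necessary condition is that the Newton polygon of $\Delta$ lie above the
Hodge polygon of $h$ and meet it exactly at the two endpoints. We prove that
this condition is sufficient, with one exception (Thm.~\ref{irreducible}). In
the exceptional case $K=\Qp$, the representation $\Delta$ is a twist of the
tensor square of the two-dimensional special representation, and the weights
have the form $a<a+1<b<b+1$. Every $V$ with these invariants is reducible,
although the polygons do not touch in the interior. We also prove that $V$ can
be chosen so that the Zariski closure of its image contains $SL_n$, apart from
two further families over $\Qp$, of dimensions two and three
(Thm.~\ref{large}). When $K\neq\Qp$ there are no exceptions.

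Without irreducibility the existence question is well understood. Fontaine and
Rapoport \cite{FR05} treated isocrystals over an algebraically closed residue
field, Breuil and Schneider \cite{BS07} treated several classes of $\Delta$,
including the unramified ones, and Hu \cite{Hu09} treated all $\Delta$ in
regular weight. In dimension two, irreducibility can be read off from the
classifications of Ghate and M\'ezard \cite{GM09} and Dousmanis \cite{Do10}.
Chen \cite{Ch14} obtained large monodromy from Hodge--Newton irreducibility for
$p$-divisible groups, using generic filtrations over large extensions of the
completed maximal unramified extension of $\Qp$. Here $K$ is fixed, and the
inertial type and the monodromy operator are arbitrary. The difficulty is that
a nonzero monodromy operator can force subobjects to move in
positive-dimensional families, so that no filtration is transversal to all of
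them. Our main tool is a bound on the dimension of these families
(Prop.~\ref{dimension}). We combine it with Schubert positions, used as in
\cite{Kl98}, and with Hu's idea of comparing gaps between slopes to gaps
between weights and then averaging. The bound controls the cases of equality,
and these decide irreducibility.

The rest of this section fixes conventions and recalls known results. In
Section~\ref{subreps} we choose the unipotent part of Frobenius and prove the
dimension bound. Section~\ref{positions} concerns filtrations in general
position, and Section~\ref{invariants} compares their Hodge and Newton
invariants. The two main theorems are proved in Sections~\ref{list}
and~\ref{groups}. Section~\ref{consequences} contains some consequences and
explains what changes when weights are repeated.

\subsection{Weil--Deligne representations}

Let $E=\bar{\mathbb Q}_p$, with $v_p(p)=1$. We write $\Sigma$ for the set of
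embeddings of $K$ in $E$, and $d=ef$ for its cardinality, where $e$ and $f$ are
the ramification index and residue degree of $K$. Let $\Phi\in W_K$ be a
geometric Frobenius and $\deg:W_K\to\mathbb Z$ the unramified homomorphism with
$\deg\Phi=1$. Put $|w|=p^{-f\deg w}$ and $\tau(i)=\tau\otimes|\cdot|^i$.

A Weil--Deligne representation is a finite-dimensional $E$-representation $r$
of $W_K$, trivial on an open subgroup of inertia, with an operator $N$ such
that $r(w)Nr(w)^{-1}=|w|N$. Subrepresentations and endomorphisms are always
required to respect both $r$ and $N$. We put
\[
t_N(U)=e\,v_p\bigl(\det r(\Phi)|_U\bigr).
\]
The \emph{slope} of an irreducible representation $\tau$ of $W_K$ is
$s(\tau)=t_N(\tau)/\dim\tau$. Thus $s(\tau(1))=s(\tau)-d$.

Throughout, $\Delta=(r,N)$ is Frobenius-semisimple. It is a direct sum of
indecomposable representations
$\St_k(\tau)=\tau\oplus\tau(1)\oplus\dots\oplus\tau(k-1)$, in which $\tau$ is
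irreducible and $N$ maps each term isomorphically to the next and kills the
last. Let $\mathcal N(\Delta)$ be the variety of nilpotent elements of
$\End(\Delta)$. For $T\in\mathcal N(\Delta)$, let $\Delta_T$ be obtained by
replacing $r(w)$ with $r(w)\exp(\deg(w)T)$. By Jordan decomposition, the
representations with Frobenius semisimplification $\Delta$ are exactly the
$\Delta_T$, and the subrepresentations of $\Delta_T$ are the $T$-stable
subrepresentations of $\Delta$.

\subsection{De Rham representations}

Our labeled Hodge--Tate weights are the jumps of the Hodge filtration, so the
cyclotomic character has weight $-1$. A \emph{filtered} Weil--Deligne
representation $D$ carries, for each $\sigma\in\Sigma$, a decreasing,
exhaustive and separated $\mathbb Z$-filtration by $E$-subspaces. No
compatibility with $(r,N)$ is imposed. For $U\subset D$ let $t_H(U)$ be the sum
of the jumps, with multiplicity, of the $d$ induced filtrations. We call $D$
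weakly admissible if $t_H(U)\leq t_N(U)$ for every subrepresentation $U$, with
equality for $U=D$.

Choose a finite Galois extension $L/K$ such that $r$ is trivial on the inertia
group $I_L$. By \cite{Be02}, every de Rham representation with invariant
$\Delta$ becomes semistable over $L$. We use the theorem of Colmez and Fontaine
\cite{CF00} in the following form.

\begin{theorem}\label{dictionary}
The $E$-representations of $G_K$ which are semistable over $L$ form a category
tensor equivalent to that of weakly admissible filtered Weil--Deligne
representations trivial on $I_L$. The representation $V$ corresponds to
$\WD(V)$, with filtrations whose jumps are the labeled weights of $V$.
Subrepresentations of $V$ correspond to subrepresentations $U$ of $\WD(V)$
with $t_H(U)=t_N(U)$.
\end{theorem}

We recall the translation from the usual statement. By
\cite[Prop.~4.1]{BS07}, $(\varphi,N,\Gal(L/K))$-modules $D$ are equivalent to
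Weil--Deligne representations trivial on $I_L$. The module $D_L$ is a sum of
components indexed by the embeddings of $L$. The Galois group permutes these
freely, with orbits indexed by $\Sigma$. A Galois-stable filtration therefore
amounts to an arbitrary filtration on one component in each orbit (compare
\cite[\S3]{Do10}), and a fixed power of $\varphi$ identifies this component
with the space of the Weil--Deligne representation. Finally, weak admissibility
may be tested on submodules stable under the coefficients and the Galois group
(\cite[Prop.~3.1.1.5]{BM02}, \cite[Prop.~4.4.9]{Fo94}).

\subsection{Polygons and exceptional pairs}

Let $\dim\Delta=n$, and let $h$ consist of integers
$h_{\sigma,1}<\dots<h_{\sigma,n}$ for each $\sigma\in\Sigma$. We drop $\sigma$
when $K=\Qp$. A de Rham representation has \emph{type} $(\Delta,h)$ if its
weights are $h$ and its Weil--Deligne representation has Frobenius
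semisimplification $\Delta$.

List the slopes of the irreducible constituents $\tau$ of $r$, each repeated
$\dim\tau$ times. For $0\leq m\leq n$ let $P_N(m)$ be the sum of the $m$
smallest numbers in this list, and let
$P_H(m)=\sum_\sigma\sum_{j\leq m}h_{\sigma,j}$. Every $m$-dimensional
subrepresentation $U$ satisfies $t_N(U)\geq P_N(m)$. The polygon condition is
\begin{equation}\label{HN}
P_H(n)=P_N(n)\qquad\text{and}\qquad P_H(m)<P_N(m)\ \text{ for }0<m<n.
\end{equation}

\begin{definition}
The exceptional pairs are the following. In all of them $K=\Qp$.
\begin{itemize}
\item[(E1)] $n=4$, $\Delta\simeq\St_3(\chi(-1))\oplus\chi$ for a character
$\chi$, and $h_2-h_1=h_4-h_3=1$.
\item[(E2)] $n=2$, and $\Delta$ is the sum of two distinct characters with the
same square.
\item[(E3)] $n=3$, $\Delta$ is the sum of three distinct characters with the
same square, and $h_2-h_1=h_3-h_2$.
\end{itemize}
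\end{definition}

\section{Families of subrepresentations}\label{subreps}

Write $\Delta=\bigoplus_\tau\tau\otimes M_\tau$ with
$M_\tau=\Hom_{W_K}(\tau,\Delta)$, where $\tau$ runs over a set of
representatives of the irreducible representations which is stable under
$\tau\mapsto\tau(\pm1)$. Put $M=\bigoplus_\tau M_\tau$. The monodromy operator
becomes a collection of maps $N:M_\tau\to M_{\tau(1)}$. Subrepresentations of
$\Delta$ correspond to graded $N$-stable subspaces of $M$, and endomorphisms to
graded maps commuting with $N$. The \emph{class} of a subrepresentation $U$ is
the family $\alpha=(\dim\Hom_{W_K}(\tau,U))_\tau$. It determines $\dim U$ and
$t_N(U)$, which we call the dimension of $\alpha$ and $t_N(\alpha)$.

\subsection{The unipotent part of Frobenius}

We call $T\in\mathcal N(\Delta)$ \emph{cyclic} if, for every $\tau$, both
\[
M_\tau/(NM_{\tau(-1)}+TM_\tau)\qquad\text{and}\qquad
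M_\tau\cap\ker N\cap\ker T
\]
have dimension at most one.

\begin{lemma}\label{cyclic}
The variety $\mathcal N(\Delta)$ is irreducible and contains cyclic elements.
\end{lemma}

\begin{proof}
The quotient of $\End(\Delta)$ by its radical is a product of matrix algebras,
and an element is nilpotent exactly when its image is. Hence
$\mathcal N(\Delta)$ is a product of nilpotent cones and an affine space, so it
is irreducible. Both conditions on $T$ are open, so it is enough to satisfy
each one separately.

Decompose $\Delta$ into indecomposables. For each $\tau$, arrange the summands
$\St_k(\tau)$ by decreasing $k$. Let $T$ map each onto the next and kill the
last. This gives the first condition. For the second, group the summands by
their last constituent, arrange each group by increasing length, and let $T$
embed each summand in the next and kill the last.
\end{proof}

\subsection{The dimension bound}

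Let $Y_T(\alpha)$ be the projective variety of $T$-stable subrepresentations of
class $\alpha$. The following count is modeled on the description of punctual
Hilbert schemes by commuting nilpotent matrices and a cyclic vector
\cite{Ba01}.

\begin{proposition}\label{dimension}
Let $T$ be cyclic and let $\alpha$ have dimension $m$, with $0<m<n$. Then
\[
\dim Y_T(\alpha)\leq\min(m,n-m)-1.
\]
\end{proposition}

\begin{proof}
Let $Q=\bigoplus Q_\tau$ be a graded space with
$\dim Q_\tau=\dim M_\tau-\alpha_\tau$. Then $0<\dim Q\leq n-m$. Put
$\Gamma=\prod GL(Q_\tau)$. Let $C$ be the variety of commuting pairs $(N',T')$
on $Q$ such that $N'Q_\tau\subset Q_{\tau(1)}$ and $T'$ is graded and
nilpotent.

By the classification of indecomposables, $\Gamma$ has finitely many orbits on
the operators $N'$. The orbit of $N'$ has dimension
$\dim\Gamma-\dim\End(Q,N')$. The possible $T'$ form a proper closed subset of
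the vector space $\End(Q,N')$, since the identity is not nilpotent. Therefore
$\dim C\leq\dim\Gamma-1$.

Let $\widetilde Y$ be the variety of graded surjections $\pi:M\to Q$ whose
kernel belongs to $Y_T(\alpha)$. It is a $\Gamma$-torsor over $Y_T(\alpha)$,
and each $\pi$ carries $(N,T)$ to a point $(N',T')$ of $C$. The operators $N$
and $T$ commute and are nilpotent, and $T$ is cyclic. By Nakayama's lemma, $M$
is generated under $N$ and $T$ by vectors $v_\tau\in M_\tau$, one for each
$\tau$. The morphism
\[
\widetilde Y\longrightarrow C\times Q,\qquad
\pi\longmapsto\bigl(N',T',(\pi(v_\tau))_\tau\bigr)
\]
is injective, because $\pi(N^aT^bv_\tau)=N'^aT'^b\pi(v_\tau)$. Hence
\[
\dim Y_T(\alpha)+\dim\Gamma\leq\dim\Gamma-1+(n-m).
\]

The second condition in the definition of a cyclic element says that the dual
of $M$ is also generated by one vector in each degree. Applying the same
argument to annihilators gives $\dim Y_T(\alpha)\leq m-1$.
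\end{proof}

\section{Filtrations in general position}\label{positions}

Let $\Fl$ be the variety of complete flags
$\Delta=F^0\supset F^1\supset\dots\supset F^n=0$, and put
\[
X(\Delta)=\mathcal N(\Delta)\times\Fl^{\Sigma}.
\]
This variety is irreducible. A point $x=(T,(F_\sigma))$ defines a filtered
Weil--Deligne representation $D_x$: we take $\Delta_T$ and give
$F_\sigma^{j-1}/F_\sigma^j$ the weight $h_{\sigma,j}$. By
Theorem~\ref{dictionary}, the representations of type $(\Delta,h)$ are those
attached to the weakly admissible $D_x$.

\subsection{Unavoidable positions}

For $I\subset\{1,\dots,n\}$ of cardinality $m$ put
\[
a_I(j)=\#\{i\in I:i>j\},\qquad
\ell(I)=\#\{(i',i):1\leq i'<i\leq n,\ i'\notin I,\ i\in I\}.
\]
For subsets of the same cardinality, write $I\leq I'$ if
$a_I(j)\leq a_{I'}(j)$ for all $j$. For any real numbers $c_1,\dots,c_n$,
\begin{equation}\label{abel}
\sum_{i\in I}c_i=mc_1+\sum_{j=1}^{n-1}(c_{j+1}-c_j)\,a_I(j).
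\end{equation}
So this sum is nondecreasing in $I$ if the $c_j$ are nondecreasing, and
strictly increasing in $I$ if they are strictly increasing.

The \emph{position} of a subspace $U$ at $x$ is the family of sets
\[
I_\sigma(U)=\{j:U\cap F_\sigma^{j-1}\neq U\cap F_\sigma^j\}.
\]
We have $\dim(U\cap F^j_\sigma)=a_{I_\sigma(U)}(j)$. For fixed $U$, the flags
with respect to which $U$ has position at least $I$ form a Schubert variety of
codimension $\ell(I)$ in $\Fl$. For a family $\mathbf I=(I_\sigma)$ put
$h(\mathbf I)=\sum_\sigma\sum_{j\in I_\sigma}h_{\sigma,j}$. This equals
$t_H(U)$ when $\mathbf I$ is the position of $U$.

\begin{definition}
The pair $(\alpha,\mathbf I)$ is \emph{unavoidable} for $\Delta$ if, at every
point $(T,(F_\sigma))$ of $X(\Delta)$, some $U\in Y_T(\alpha)$ satisfies
$I_\sigma(U)\geq I_\sigma$ for all $\sigma$. This notion does not depend on
$h$.
\end{definition}

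\begin{lemma}\label{generic}
There is a dense open subset $X^\circ(\Delta)$ of $X(\Delta)$ at whose points
the class and position of every $T$-stable subrepresentation form an
unavoidable pair.
\end{lemma}

\begin{proof}
For a given $(\alpha,\mathbf I)$, the points at which a subrepresentation as in
the definition exists form a closed set, since Grassmannians are proper. There
are finitely many pairs. Remove those closed sets which are not all of
$X(\Delta)$.
\end{proof}

\begin{lemma}\label{codim}
If $(\alpha,\mathbf I)$ is unavoidable, then
$\sum_\sigma\ell(I_\sigma)\leq\dim Y_T(\alpha)$ for every
$T\in\mathcal N(\Delta)$. In particular, if $\alpha$ has dimension $m$ with
$0<m<n$, then
\[
\sum_\sigma\ell(I_\sigma)\leq\min(m,n-m)-1.
\]
\end{lemma}

\begin{proof}
The pairs $(U,(F_\sigma))\in Y_T(\alpha)\times\Fl^\Sigma$ with
$I_\sigma(U)\geq I_\sigma$ for all $\sigma$ form a variety of dimension
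$\dim Y_T(\alpha)+\dim\Fl^\Sigma-\sum_\sigma\ell(I_\sigma)$. This variety maps
onto $\Fl^\Sigma$, which proves the first assertion. For the second, take $T$
cyclic and apply Proposition~\ref{dimension}.
\end{proof}

\subsection{Tight indices}

Let $I\subset\{1,\dots,n\}$ have cardinality $m$, with $0<m<n$. We say that $I$
is \emph{tight} at $j$ if $0<j<n$ and $a_I(j)=(n-j)m/n$.

\begin{lemma}\label{ballot}
Assume that $\ell(I)\leq\min(m,n-m)-1$. Then $a_I(j)\leq(n-j)m/n$ for $0<j<n$.
If $I$ is tight at $j$, then
\[
n=2m,\qquad \ell(I)=m-1\geq1,\qquad j\in\{2,n-2\},
\]
and $I$ is tight at no other index.
\end{lemma}

\begin{proof}
Let $a=a_I(j)$, and let $b=j-m+a$ be the number of $i'\leq j$ outside $I$.
Suppose that $a\geq(n-j)m/n$. Then $b\geq j(n-m)/n$, so $a$ and $b$ are
positive integers. Counting the pairs with $i'\leq j<i$ gives
\[
\ell(I)\geq ab\geq a+b-1\geq\frac{(n-j)m+j(n-m)}{n}-1\geq\min(m,n-m)-1.
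\]
All these inequalities must be equalities. The third gives $a=(n-j)m/n$, which
proves the first assertion. The fourth gives $m=n-m$, so $a=(n-j)/2$ and
$b=j/2$. The second gives $a=1$ or $b=1$, that is, $j\in\{2,n-2\}$. Moreover
$\ell(I)=ab=m-1\geq1$.

Suppose finally that $n>4$ and that $I$ is tight at both $2$ and $n-2$. The
first equality, for both indices, shows that every pair counted by $\ell(I)$
has $i'\leq2$ and $i>n-2$. Tightness leaves one choice for $i'$ and one for
$i$. This contradicts $\ell(I)=m-1\geq2$.
\end{proof}

\section{Comparing the Hodge and Newton invariants}\label{invariants}

Divide the set $\{\tau:M_\tau\neq0\}$ into maximal chains
$\tau,\tau(1),\dots,\tau(k)$. This gives a decomposition
$\Delta=\Delta_1\oplus\dots\oplus\Delta_t$, whose terms we call \emph{blocks}.
Every subrepresentation is the sum of its intersections with the blocks.

Given a numbering of the blocks, put $n_c=\dim\Delta_c$,
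$\nu_c=n_1+\dots+n_c$ and $J_c=\{\nu_{c-1}+1,\dots,\nu_c\}$. Let
$(s_j)_{j\in J_c}$ be the slopes of $\Delta_c$, listed with multiplicity in
nondecreasing order, and put
\[
\delta_{\sigma,j}=s_j/d-h_{\sigma,j}.
\]
If $j$ and $j+1$ lie in the same $J_c$, then $s_{j+1}-s_j\in\{0,d\}$. Since the
weights are distinct integers, for such $j$ we get
\begin{equation}\label{monotone}
\delta_{\sigma,j}\geq\delta_{\sigma,j+1},\quad\text{with equality only if }
s_{j+1}\neq s_j\text{ and }h_{\sigma,j+1}-h_{\sigma,j}=1.
\end{equation}

\begin{proposition}\label{inequality}
Assume \eqref{HN}. Let $(\alpha,\mathbf I)$ be unavoidable, with $\alpha$ of
dimension $m$ and $0<m<n$. Then $h(\mathbf I)\leq t_N(\alpha)$. If equality
holds, the blocks can be numbered so that every $I_\sigma$ is tight at
\begin{enumerate}
\item[(a)] each of $\nu_1,\dots,\nu_{t-1}$, and
\item[(b)] each $j$ such that $j,j+1$ lie in the same $J_c$ and
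$\delta_{\sigma,j}>\delta_{\sigma,j+1}$.
\end{enumerate}
\end{proposition}

\noindent We first prove a lemma about a single block.

\begin{lemma}\label{slopes}
Assume that $\Delta$ has one block and that $(\alpha,\mathbf I)$ is
unavoidable. Then $\sum_{j\in I_\sigma}s_j\leq t_N(\alpha)$ for every $\sigma$.
\end{lemma}

\begin{proof}
Choose a point of $X(\Delta)$ at which $F_\sigma$ refines the decreasing
filtration of $\Delta$ by the sums of the isotypic components of slope at least
$s$, for $s\in\mathbb R$. There is a subrepresentation $U$ of class $\alpha$
with $I_\sigma(U)\geq I_\sigma$. Since $U$ is the sum of its isotypic
components, $\sum_{j\in I_\sigma(U)}s_j=t_N(U)$. Now apply \eqref{abel}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inequality}]
Let $\theta_cn_c$ be the dimension of the part of $\alpha$ lying in
$\Delta_c$. Number the blocks so that $\theta_1\geq\dots\geq\theta_t$. For each
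$c$ choose a point $(T_c,(F_{\sigma,c}))$ of $X^\circ(\Delta_c)$. Define a
point of $X(\Delta)$ by $T=\bigoplus T_c$ and
\[
F_\sigma^j=F_{\sigma,c}^{\,j-\nu_{c-1}}\oplus\Delta_{c+1}\oplus\dots\oplus\Delta_t
\qquad(\nu_{c-1}\leq j\leq\nu_c).
\]
At this point there is a $T$-stable subrepresentation $U=\bigoplus U_c$ of
class $\alpha$ whose position $\mathbf I'$ satisfies $I'_\sigma\geq I_\sigma$
for all $\sigma$. The sets $I'_\sigma\cap J_c$ are the translates by
$\nu_{c-1}$ of the position of $U_c$ in $\Delta_c$. The class and position of
$U_c$ form an unavoidable pair for $\Delta_c$.

Lemma~\ref{slopes}, applied to each block, gives
\begin{equation}\label{first}
t_N(\alpha)\geq\sum_{j\in I'_\sigma}s_j\qquad\text{for every }\sigma.
\end{equation}
For $j\in J_c$ put
\[
\varepsilon_{\sigma,j}=\theta_c(\nu_c-j)-\#\{i\in I'_\sigma\cap J_c:i>j\}.
\]
This vanishes if $\theta_c\in\{0,1\}$. Otherwise it is nonnegative, by
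Lemmas~\ref{codim} and~\ref{ballot} applied to $\Delta_c$. Summation by parts
and \eqref{monotone} give
\begin{equation}\label{second}
\sum_{j\in I'_\sigma\cap J_c}\delta_{\sigma,j}
-\theta_c\sum_{j\in J_c}\delta_{\sigma,j}
=\sum_{\nu_{c-1}<j<\nu_c}
(\delta_{\sigma,j}-\delta_{\sigma,j+1})\,\varepsilon_{\sigma,j}\geq0.
\end{equation}
Using \eqref{abel}, the average of \eqref{first} over $\sigma$, then
\eqref{second} and $P_H(n)=P_N(n)$, we obtain
\begin{align*}
t_N(\alpha)-h(\mathbf I)
&\geq t_N(\alpha)-h(\mathbf I')
\geq\sum_\sigma\sum_{j\in I'_\sigma}\delta_{\sigma,j}
\geq\sum_{c=1}^t\theta_c\sum_\sigma\sum_{j\in J_c}\delta_{\sigma,j}\\
&=\sum_{c=1}^{t-1}(\theta_c-\theta_{c+1})
\bigl(t_N(\Delta_1\oplus\dots\oplus\Delta_c)-P_H(\nu_c)\bigr).
\end{align*}
The second factor in each term of the last sum is at least
$P_N(\nu_c)-P_H(\nu_c)>0$. This proves the inequality.

Suppose that equality holds. The weights are strictly increasing, so
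$\mathbf I=\mathbf I'$. All the $\theta_c$ are equal, hence equal to $m/n$.
Consequently $\varepsilon_{\sigma,j}=(n-j)m/n-a_{I_\sigma}(j)$ for every $j$.
This number vanishes at $j=\nu_c$ by definition. It vanishes at the indices in
(b) because \eqref{second} must be an equality.
\end{proof}

\begin{remark}
The inequality in Proposition~\ref{inequality} uses only $P_H\leq P_N$ and
$P_H(n)=P_N(n)$. Together with Lemma~\ref{generic}, it recovers the existence
theorem of \cite{Hu09}.
\end{remark}

\section{The types of irreducible representations}\label{list}

\begin{theorem}\label{irreducible}
Let $K$ be a finite extension of $\Qp$, let $\Delta$ be a Frobenius-semisimple
Weil--Deligne representation of $W_K$ of dimension $n\geq2$, and let $h$ be
regular. An irreducible de Rham representation of type $(\Delta,h)$ exists if
and only if \eqref{HN} holds and $(\Delta,h)$ is not as in \textup{(E1)}. In
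that case $D_x$ defines such a representation for every
$x\in X^\circ(\Delta)$.
\end{theorem}

\subsection{Necessity}

Suppose that $D_x$ defines an irreducible representation. Then
$P_H(n)=P_N(n)$. Let $m$ be an interior vertex of the Newton polygon. The
isotypic components which carry the $m$ smallest slopes span a subspace $U$
stable under $r$, $N$ and $T$. Hence
\[
P_H(m)\leq t_H(U)<t_N(U)=P_N(m).
\]
Between consecutive vertices $P_N$ is linear, while $P_H$ has strictly
increasing successive differences. So the inequality is strict at the remaining
interior points as well, and \eqref{HN} holds.

Now let $(\Delta,h)$ be as in (E1). There is no nonzero map in either direction
between $\St_3(\chi(-1))$ and $\chi$, so $T=0$. Let $A$ be the
$\chi(1)$-isotypic line and $B$ the $\chi$-isotypic plane. For every line
$\lambda\subset B$, the sum $A\oplus\lambda$ is a subrepresentation. The plane
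$F^2$ meets the three-dimensional space $A\oplus B$ nontrivially, so it meets
some $U=A\oplus\lambda$ nontrivially. Thus
\begin{equation}\label{obstruction}
t_H(U)\geq h_1+h_3,\qquad t_N(U)=2s(\chi)-1=\tfrac12(h_1+h_2+h_3+h_4)-1.
\end{equation}
In case (E1) the two right-hand sides agree. Hence $t_H(U)\geq t_N(U)$, which
contradicts irreducibility.

\subsection{Sufficiency}

Assume \eqref{HN} and let $x\in X^\circ(\Delta)$. By
Proposition~\ref{inequality}, $D_x$ is weakly admissible. Suppose that it
defines a reducible representation. Then there is an unavoidable pair
$(\alpha,\mathbf I)$ of dimension $m$, with $0<m<n$ and
$h(\mathbf I)=t_N(\alpha)$. We show that we are in case (E1). Number the blocks
as in Proposition~\ref{inequality}.

If all $\ell(I_\sigma)$ were zero, we would have $I_\sigma=\{1,\dots,m\}$ and
\[
h(\mathbf I)=P_H(m)<P_N(m)\leq t_N(\alpha).
\]
So some $\ell(I_\sigma)$ is positive. By Lemma~\ref{codim},
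\begin{equation}\label{moving}
\dim Y_T(\alpha)\geq1\qquad\text{for every }T\in\mathcal N(\Delta).
\end{equation}
In particular $\dim M_\chi\geq2$ for some irreducible $\chi$. Choose $j$ so
that $s_j$ and $s_{j+1}$ both come from the $\chi$-isotypic component. By
\eqref{monotone} and Proposition~\ref{inequality}(b), every $I_\sigma$ is tight
at $j$.

Lemmas~\ref{codim} and~\ref{ballot} now give $n=2m$ and
$\ell(I_\sigma)=m-1\geq1$ for every $\sigma$. Lemma~\ref{codim} then gives
$d(m-1)\leq m-1$. Hence $K=\Qp$, and we write $I$ for the only $I_\sigma$.

The set $I$ is tight only at $j$. By Proposition~\ref{inequality}(a) there is
one block. By (b), $j$ is the only index at which two consecutive slopes agree.
Therefore $\chi$ is a character, $\dim M_\chi=2$, and the other isotypic
components are lines. It follows that $Y_T(\alpha)$ embeds in the projective
line of $M_\chi$. So $m-1=\ell(I)\leq1$, which gives $n=4$ and $j=2$. The
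constituents of $r$, in order of slope, are $\chi(1),\chi,\chi,\chi(-1)$. Since
$I$ is not tight at $1$ or $3$, (b) and \eqref{monotone} give
\[
h_2-h_1=h_4-h_3=1.
\]

It remains to determine $N$. By \eqref{moving}, every
$T\in\mathcal N(\Delta)$ preserves all lines of $M_\chi$, so it vanishes on
$M_\chi$. Taking $T$ cyclic, we see that both maps
\[
M_{\chi(-1)}\xrightarrow{\,N\,}M_\chi\xrightarrow{\,N\,}M_{\chi(1)}
\]
are nonzero. If their composite were zero, we would have
$\Delta\simeq\St_2(\chi(-1))\oplus\St_2(\chi)$. The map
$\St_2(\chi)\twoheadrightarrow\chi\hookrightarrow\St_2(\chi(-1))$ would then
give a nilpotent endomorphism which is nonzero on $M_\chi$. So the composite is
nonzero and $\Delta\simeq\St_3(\chi(-1))\oplus\chi$. This is case (E1), and
Theorem~\ref{irreducible} is proved. \qed

\section{Monodromy groups}\label{groups}

\begin{theorem}\label{large}
Let $K$, $\Delta$ and $h$ be as in Theorem~\ref{irreducible}. The following are
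equivalent.
\begin{enumerate}
\item[(1)] There is a de Rham representation of type $(\Delta,h)$ such that the
Zariski closure of its image contains $SL_n$.
\item[(2)] Condition \eqref{HN} holds and $(\Delta,h)$ is not as in
\textup{(E1)}, \textup{(E2)} or \textup{(E3)}.
\end{enumerate}
When they hold, $D_x$ defines such a representation for all $x$ in a dense open
subset of $X(\Delta)$.
\end{theorem}

Let $D_x$ be weakly admissible, and let $G_x\subset GL(\Delta)$ be its
Tannakian group for the functor which takes the underlying vector space. Here
$GL(\Delta)$ denotes the group of all linear automorphisms. Since $E$ is
algebraically closed, Theorem~\ref{dictionary} identifies $G_x$, as a linear
group, with the Zariski closure of the Galois image. By Jordan decomposition,
$G_x$ contains $r(W_K)$, and $\Lie G_x$ contains $N$ and $T$. Morphisms of
weakly admissible objects are strict, so each $\sigma$ gives an exact tensor
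filtration of the fibre functor. In characteristic zero such a filtration is
split by a cocharacter \cite[IV.2.4]{Sa72}. Thus $F_\sigma$ is split by a
cocharacter of $G_x$ with weights $h_{\sigma,1},\dots,h_{\sigma,n}$.

\subsection{A dimension count}

Let $Z=\End(\Delta)^\times$, which acts on $X(\Delta)$. We write $\rk$ for the
dimension of a maximal torus. A maximal torus of $Z$ consists of the maps
acting by scalars on the terms of a decomposition of $\Delta$ into
indecomposables. So $\rk Z\leq n$, with equality only if $\Delta$ is a sum of
characters.

For a reductive, possibly disconnected, subgroup $G$ of $GL(\Delta)$, let
$b(G)$ be its number of positive roots, and put
\[
c(G)=\frac{n(n-1)}2-b(G).
\]
We say that $G$ \emph{contains $\Delta$} if $r(W_K)\subset G$ and $N\in\Lie G$.
In that case let $X_G$ be the set of $(T,(F_\sigma))\in X(\Delta)$ such that
$T\in\Lie G$ and each $F_\sigma$ is split by a cocharacter of $G$ with weights
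$h_{\sigma,j}$.

\begin{lemma}\label{count}
Let $G$ be a reductive subgroup of $GL(\Delta)$ containing $\Delta$.
\begin{enumerate}
\item[(1)] The conjugates of $G$ which contain $\Delta$ form finitely many
$Z$-orbits.
\item[(2)] The set $Z\cdot X_G$ is not Zariski dense in $X(\Delta)$ if
\begin{equation}\label{defect}
d\,c(G)>\rk Z-\rk(Z\cap G).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Richardson's tangent space argument \cite{Ri67}. The conjugates in
question are the stabilizers of the points of $GL(\Delta)/G$ fixed by $r(W_K)$
and $\exp(EN)$. At such a point, with stabilizer $G'$, the tangent space of the
fixed locus lies in the $(r,N)$-invariants of
$\mathfrak{gl}(\Delta)/\Lie G'$. Since $G'$ is reductive, $\Lie G'$ has a
$G'$-stable complement. So $\Lie Z$ maps onto these invariants. Every $Z$-orbit
in the fixed locus is therefore open, and there are finitely many.

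(2) For any linear algebraic group $A$ over $E$, the nilpotent elements of
$\Lie A$ form a variety of dimension $\dim A-\rk A$. Indeed, it is the preimage
of the nilpotent cone of the reductive quotient. Hence
\begin{equation}\label{dimX}
\dim X(\Delta)=\dim Z-\rk Z+d\,n(n-1)/2.
\end{equation}
We may assume that $X_G$ is nonempty. A maximal torus of $G$ then has $n$
distinct weights, so its cocharacters split only finitely many complete flags.
The stabilizer of each contains a Borel subgroup of $G^\circ$. Every
cocharacter is conjugate into this torus, so
\[
\dim X_G\leq\dim(Z\cap G)-\rk(Z\cap G)+d\,b(G).
\]
Since $X_G$ is stable under $Z\cap G$, we get
$\dim(Z\cdot X_G)\leq\dim Z-\rk(Z\cap G)+d\,b(G)$. Compare this with
\eqref{dimX}.
\end{proof}

\subsection{The possible subgroups}

\begin{lemma}\label{subgroups}
Let $H$ be an irreducible closed subgroup of $GL_n$ which has a cocharacter
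with distinct weights and does not contain $SL_n$. Then $H$ lies in a reductive
group $G$, containing the scalars, of one of the following kinds:
\begin{enumerate}
\item[(a)] the stabilizer of an unordered decomposition into $k\geq2$ subspaces
of equal dimension;
\item[(b)] a group of symplectic similitudes, with $n\geq4$;
\item[(c)] the normalizer of a connected irreducible semisimple group $S$, with
$n\geq3$ and $b(G)\leq n(n-1)/4$.
\end{enumerate}
These groups form finitely many conjugacy classes.
\end{lemma}

\begin{proof}
The group $H^\circ$ is reductive and acts without multiplicities. If it is
reducible, $H$ permutes its constituents transitively and we are in case (a).
Otherwise its derived group $S$ is irreducible, and $n\geq3$ because
$S\neq SL_n$.

A connected irreducible semisimple subgroup of $SL_n$ which contains a
transvection is $SL_n$ or $Sp_n$ \cite[Thm.~1.4]{Ka90}. So either we are in
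case (b), or every root vector of $S$ has rank at least two. In the latter case
choose a basis of weight vectors, whose weights are distinct. Each root vector
has at least two nonzero off-diagonal entries, and different roots use
different entries. Hence $4b(S)\leq n(n-1)$. The normalizer of $S$ has identity
component $\mathbb G_mS$, so we are in case (c).

Finally, there are finitely many semisimple Lie algebras of dimension at most
$n^2$, and each has finitely many $n$-dimensional representations.
\end{proof}

\subsection{Proof of Theorem \ref{large}}

Assume (2). By Theorem~\ref{irreducible}, $G_x$ is irreducible for
$x\in X^\circ(\Delta)$. If it does not contain $SL_n$, then $x\in X_G$ for a
group $G$ as in Lemma~\ref{subgroups} which contains $\Delta$. By
Lemma~\ref{count}, it suffices to prove \eqref{defect} for every such $G$ with
$X_G\neq\varnothing$. The right side of \eqref{defect} is at most $n-1$.

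\emph{Case} (a). Here $c(G)=n^2(k-1)/(2k)\geq n^2/4$, which exceeds $n-1$
unless $n=2$. If $n=2$, then \eqref{defect} can fail only when $d=1$,
$\rk Z=2$ and $\rk(Z\cap G)=1$. In that situation $\Delta=\chi_1\oplus\chi_2$.
The image of $r$ is not in the torus $G^\circ$, since otherwise
$G^\circ\subset Z$. So $r$ defines a nontrivial quadratic character
$\epsilon:W_K\to G/G^\circ$, and $r\simeq r\otimes\epsilon$. Thus
$\chi_2=\chi_1\epsilon$, which is the excluded case (E2).

\emph{Case} (b). Here $c(G)=n(n-2)/4$. The adjoint involution $z\mapsto z^*$
preserves $\End(\Delta)$. A semisimple automorphism of a linear algebraic group
preserves some maximal torus \cite[Thm.~7.5]{St68}. Applying this to
$z\mapsto(z^*)^{-1}$ on $Z$, we obtain a decomposition of $\Delta$ into
indecomposables whose projectors are permuted by $*$. Suppose that $u$ pairs of
projectors are exchanged and $v$ projectors are fixed. Then $\rk Z=2u+v$ and
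$\rk(Z\cap G)\geq u+1$. The image of a fixed projector is symplectic, so
$2u+2v\leq n$. Therefore
\[
\rk Z-\rk(Z\cap G)\leq u+v-1\leq\frac{n-2}2<c(G).
\]

\emph{Case} (c). Here $c(G)\geq n(n-1)/4$, which exceeds $n-1$ if $n\geq5$.
If $n=4$, then $b(G)\leq3$. The Lie algebras $\mathfrak{sl}_3$ and
$\mathfrak{sl}_2^3$ have no faithful irreducible representation of dimension
four, so $b(G)\leq2$ and $c(G)\geq4>n-1$.

If $n=3$, then $G=GO_3$ and $c(G)=2$. So \eqref{defect} can fail only when
$d=1$, $\rk Z=3$ and $\rk(Z\cap G)=1$. In that situation
$\Delta=\chi_1\oplus\chi_2\oplus\chi_3$. Let $\mu$ be the similitude character
of $r$. If $\chi_i^2\neq\mu$, the eigenspaces of $\chi_i$ and $\mu\chi_i^{-1}$
are distinct and dual, and scaling them inversely gives a nonscalar torus in
$Z\cap G$. So $\chi_i^2=\mu$ for all $i$, and each eigenspace is nondegenerate.
An eigenspace of dimension at least two would also give a nonscalar torus, so
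the $\chi_i$ are distinct. Finally, the weights of a cocharacter of $GO_3$ are
in arithmetic progression. This is the excluded case (E3). We have proved that
(2) implies (1), and also the last assertion of the theorem.

For the converse, by Theorem~\ref{irreducible} we need only consider an
irreducible $V$ of type (E2) or (E3). In both cases the characters are
distinct, so $T=0$.

In case (E2) the line $F^1$ is not an eigenline, since otherwise $D_x$ would be
a direct sum. Choose eigenvectors $v_1,v_2$ with $F^1=E(v_1+v_2)$. Exchanging
them gives an isomorphism of $D_x$ with its twist by the quadratic character
$\chi_2/\chi_1$. So $V\otimes V^\vee$ contains a nontrivial character, and
$G_x$ does not contain $SL_2$.

In case (E3) the three characters have the same slope, which must be $h_2$.
Their common square $\mu$, with weight $2h_2$, is weakly admissible. The
symmetric bilinear forms $B$ which are diagonal in an eigenbasis give a
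three-dimensional space of maps $\mathrm{Sym}^2\Delta\to\mu$. Such a map
respects the filtrations exactly when $B(F^2,F^1)=0$. These are two linear
conditions, so there is a nonzero solution. Thus $\mathrm{Sym}^2V$ is
reducible, and $G_x$ does not contain $SL_3$. \qed

\section{Consequences and repeated weights}\label{consequences}

Let $R\in E[X]$ be monic of degree $n$, with $R(0)\neq0$. Let $\Delta$ be the
semisimple unramified representation with $N=0$ on which $\Phi$ has
characteristic polynomial $R$. The representations of type $(\Delta,h)$ are the
crystalline ones of weights $h$ for which $\varphi^f$ has characteristic
polynomial $R$. Cases (E1) and (E3) cannot occur, so we obtain the following.

\begin{corollary}
For regular $h$, an irreducible crystalline representation with weights $h$ and
characteristic polynomial $R$ exists if and only if \eqref{HN} holds. It can
then be chosen so that the Zariski closure of its image contains $SL_n$, unless
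$K=\Qp$ and $R=X^2+R(0)$.
\end{corollary}

We return to arbitrary $\Delta$.

\begin{corollary}
Assume the equivalent conditions of Theorem~\ref{large}. Unless $K=\Qp$ and
$\Delta$ is a sum of two characters, there are infinitely many isomorphism
classes of de Rham representations of type $(\Delta,h)$ which are irreducible
on every open subgroup of $G_K$.
\end{corollary}

\begin{proof}
If $G_x\supset SL_n$, the Zariski closure of the image of any open subgroup
also contains $SL_n$. Two points of $X(\Delta)$ define isomorphic objects
exactly when they lie in the same $Z$-orbit. Scalars act trivially, so orbits
have dimension at most $\dim Z-1$. By \eqref{dimX} this is less than
$\dim X(\Delta)$ unless $d=1$ and $n=\rk Z=2$. Hence finitely many orbits
cannot cover a dense open subset.
\end{proof}

\begin{remark}
Regularity cannot be dropped from Theorem~\ref{irreducible}. Let $K=\Qp$, let
$\Delta$ be as in (E1) with $s(\chi)=k/2$ for an integer $k\geq3$, and take the
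weights $(0,0,k,k)$. Condition \eqref{HN} holds. However, the argument for
\eqref{obstruction} gives, for every filtration, a subrepresentation with
$t_H\geq k$ and $t_N=k-1$. So there is no de Rham representation of this type
at all. We give no criterion for repeated weights when $N\neq0$.

When $N=0$ the answer is simple for all weights. Every $T$ preserves a
subrepresentation in each class. A cyclic $T$ has one Jordan block on each
$M_\tau$, so it preserves exactly one, and general flags put all of these in
the lowest position. Hence an irreducible representation exists if and only if
$P_H(n)=P_N(n)$ and $t_N(U)>P_H(\dim U)$ for every nonzero proper
subrepresentation $U$ of $\Delta$.
\end{remark}

\begin{thebibliography}{BM02}

\bibitem[Ba01]{Ba01} V. Baranovsky, \emph{The variety of pairs of commuting
nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.

\bibitem[Be02]{Be02} L. Berger, \emph{Repr\'esentations $p$-adiques et
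\'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.

\bibitem[BM02]{BM02} C. Breuil and A. M\'ezard, \emph{Multiplicit\'es
modulaires et repr\'esentations de $GL_2(\mathbb Z_p)$ et de
$\Gal(\bar{\mathbb Q}_p/\Qp)$ en $\ell=p$}, Duke Math. J. 115 (2002), 205--310.

\bibitem[BS07]{BS07} C. Breuil and P. Schneider, \emph{First steps towards
$p$-adic Langlands functoriality}, J. Reine Angew. Math. 610 (2007), 149--180.

\bibitem[Ch14]{Ch14} M. Chen, \emph{Composantes connexes g\'eom\'etriques de la
tour des espaces de modules de groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm.
Sup\'er. 47 (2014), 723--764.

\bibitem[CF00]{CF00} P. Colmez and J.-M. Fontaine, \emph{Construction des
repr\'esentations $p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.

\bibitem[Do10]{Do10} G. Dousmanis, \emph{Rank two filtered
$(\varphi,N)$-modules with Galois descent data and coefficients}, Trans. Amer.
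Math. Soc. 362 (2010), 3883--3910.

\bibitem[Fo94]{Fo94} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques
semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem[FR05]{FR05} J.-M. Fontaine and M. Rapoport, \emph{Existence de
filtrations admissibles sur des isocristaux}, Bull. Soc. Math. France 133
(2005), 73--86.

\bibitem[GM09]{GM09} E. Ghate and A. M\'ezard, \emph{Filtered modules with
coefficients}, Trans. Amer. Math. Soc. 361 (2009), 2243--2261.

\bibitem[Hu09]{Hu09} Y. Hu, \emph{Normes invariantes et existence de
filtrations admissibles}, J. Reine Angew. Math. 634 (2009), 107--141.

\bibitem[Ka90]{Ka90} N. Katz, \emph{Exponential sums and differential
equations}, Ann. of Math. Stud. 124, Princeton Univ. Press, 1990.

\bibitem[Kl98]{Kl98} A. Klyachko, \emph{Stable bundles, representation theory
and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem[Ri67]{Ri67} R. W. Richardson, \emph{Conjugacy classes in Lie algebras
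and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem[Sa72]{Sa72} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes},
Lecture Notes in Math. 265, Springer, 1972.

\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
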